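\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{remark}{\begin{trivlist}
\item[\hskip \labelsep {\bf Remark}]}{\end{trivlist}}

\begin{document}
\title[Convexity for the term structure equation]{A short proof of
convexity for the term structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91G30; Secondary 60H10}
\keywords{Short rate models, bond prices, convexity, coupling.}

\begin{abstract}
Ekstr\"om and Tysk proved that bonds, and options with convex
decreasing pay-offs, have prices that are convex in the short rate
whenever the second derivative of the drift is at most two. We prove
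this theorem, under the original assumptions, by applying the product
rule to three independent copies of the short rate. The price is never
differentiated, and neither the coefficients nor the pay-off are
smoothed.
\end{abstract}

\maketitle

\section{Introduction}

It has long been known that a one-dimensional martingale diffusion
turns convex pay-offs into convex prices. There are proofs by
differential equations \cite{BGW}, by stochastic flows \cite{EKJPS},
by coupling \cite{H} and, most recently, by resolvents \cite{BLU}.
Euler schemes are used in \cite{JP}, where increasing convex pay-offs
are also treated for Lipschitz models with a convex drift. In interest
rate theory there are two further difficulties: the drift may be
neither convex nor concave, and the underlying process is also the
rate of discounting. Early convexity results for bonds are due to
Alvarez \cite{A} and Mele \cite{Me}, and the threshold 2 for the second
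derivative of a smooth drift appears in the latter paper. The general
theorem is due to Ekstr\"om and Tysk \cite{ET}.

The purpose of this note is to simplify the proof of that theorem. Let
the short rate follow
\begin{equation}
\label{X}
dX_s=\beta(X_s,s)\,ds+\sigma(X_s,s)\,dB_s,
\end{equation}
where $B$ is a Brownian motion under the pricing measure. If $X_t=x$,
then a claim paying $g(X_T)$ at time $T$ has the price
\begin{equation}
\label{U}
U(x,t)=E_{x,t}[\xi],\qquad\mbox{where }\
\xi=\exp\left\{-\int_t^TX_s\,ds\right\}g(X_T).
\end{equation}
The choice $g\equiv 1$ gives a bond. Theorem~5.1 of \cite{ET} says that
$U$ is convex in $x$ if $g$ is convex and decreasing and
$\beta_{xx}\leq 2$.

The proof in \cite{ET}, which is the only one known to us in this
generality, applies a maximum principle to the twice differentiated
term structure equation. It needs a modified discount rate, decay
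estimates for three spatial derivatives, a barrier function, smoothing
of $\beta$, $\sigma$ and $g$, and a theorem on continuity of prices in
the coefficients.

We start instead from Hobson's proof for martingale diffusions, see
\cite{H} or \cite[Theorem~3.4]{H2}. He runs three independent copies
$X<Y<Z$ of the process until two of them meet, an idea that goes back
to Karlin and McGregor \cite{KM}. If $P$, $Q$ and $R$ are the prices of
the claim along the three copies, his argument amounts to the fact that
\[\Delta=(Z-Y)P-(Z-X)Q+(Y-X)R\]
is a martingale which is non-negative when it is stopped. With drift and
discounting, $\Delta$ is no longer a martingale. What we add is the
observation that its drift is exactly
\[\lambda\Delta-\kappa(P-R),\]
where $\lambda$ is a locally bounded rate and $\kappa$ is the height of
the function $\beta-x^2$ above one of its chords. An integrating factor
removes the first term. The second has the right sign because
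$\beta-x^2$ is concave and prices fall when the rate rises.

Section~\ref{assumptions} lists the hypotheses and the textbook facts
that are used. Sections~\ref{aux} and \ref{continuity} reduce the
problem to a bounded short rate by cutting off the volatility. The
drift is left alone, so the condition on it survives automatically.
The theorem is proved in Section~\ref{convexity}. None of the results
cited above is used in the proofs.

\section{Assumptions}
\label{assumptions}

The following hypotheses are those of \cite{ET}. We write
$x^\pm=\max\{\pm x,0\}$, and ``decreasing'' is meant in the weak sense.

\begin{assumption}
\label{standing}
The coefficients $\beta$ and $\sigma$ are continuous on
$\R\times[0,\infty)$. On each compact set, $\beta$ is Lipschitz in $x$
and $\sigma$ is H\"older$(1/2)$ in $x$. The pay-off $g$ is convex and
decreasing. For some non-negative constants $D$, $K$ and $M$,
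\[|\sigma(x,t)|\leq D(1+x^+),\qquad |\beta(x,t)|\leq D(1+|x|),\qquad
0\leq g(x)\leq Me^{Kx^-}.\]
\end{assumption}

We use four standard facts, for which we refer to
\cite[Sections~3.4 and 5.2--5.4]{KS} and
\cite[Sections~IV.1, V.3 and IX.3]{RY}.

\begin{itemize}
\item[(F1)] (Yamada--Watanabe.) From each initial point, \eqref{X} has
a non-exploding strong solution, unique pathwise and in law. Solutions
with ordered initial values and the same $B$ remain ordered. Uniqueness
is local: changing the coefficients for $|x|>n$ does not affect the
solution before it leaves $(-n,n)$.
\item[(F2)] The process $(X_s,s)$ is strong Markov in any filtration in
which $B$ is a Brownian motion.
\item[(F3)] (It\^o.) A square integrable functional of $B$ equals its
mean plus the terminal value of a martingale $\int H\,dB$, with $H$
adapted to $B$.
\item[(F4)] Almost surely, $\int H\,dB$ is constant on every time
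interval on which $H$ vanishes.
\end{itemize}

Assumption~\ref{standing} is preserved by a shift of time, so in the
proofs we take the initial time to be $t=0$.

\section{Auxiliary estimates}
\label{aux}

The discounted pay-off is large only when the rate is very negative,
and there the volatility is bounded. This gives the integrability that
we need.

\begin{lemma}
\label{bounds}
Let $X$ solve \eqref{X} with $X_0=x$.
\begin{itemize}
\item[(a)] For $p>0$, the expectation of
$\exp\{p\sup_{s\leq T}X_s^-\}$ is bounded by a constant depending only
on $p$, $x$, $D$ and $T$.
\item[(b)] If $\sigma$ vanishes outside $[-n,n]\times[0,\infty)$, then
$\sup_{s\leq T}|X_s|\leq (n+|x|+DT)e^{DT}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $N_s=\int_0^s1_{\{X_r<0\}}\sigma(X_r,r)\,dB_r$ and
$N^*=\sup_{s\leq T}|N_s|$. If $X_s<0$, integrate \eqref{X} up to $s$
from the last earlier time at which $X\geq 0$ (from time 0 if there is
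none). By (F4), the stochastic integral over this interval is an
increment of $N$. Hence
\[X_s^-\leq x^-+2N^*+D\int_0^s(1+X_r^-)\,dr,\]
which trivially holds also if $X_s\geq 0$. Gronwall's lemma gives
\[\sup_{s\leq T}X_s^-\leq (x^-+2N^*+DT)e^{DT}.\]
The integrand of $N$ is bounded by $D$, so for every real $q$ Doob's
$L^2$-inequality yields
$E[\sup_{s\leq T}e^{qN_s}]\leq 4E[e^{qN_T}]\leq 4e^{q^2D^2T/2}$. This
bounds all exponential moments of $N^*$, and (a) follows.

(b) Integrating instead from the last time at which $|X|\leq n$, we get
$|X_s|\leq n+|x|+D\int_0^s(1+|X_r|)\,dr$. Apply Gronwall's lemma again.
\end{proof}

\begin{corollary}
\label{cor}
The moment $E_{x,t}[\xi^2]$ is bounded by a constant depending only on
$x$, $D$, $K$, $M$ and $T$. The price $U$ is finite, and it is
decreasing in $x$.
\end{corollary}

\begin{proof}
We have $0\leq\xi\leq M\exp\{(T+K)\sup_{s\leq T}X_s^-\}$, so
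Lemma~\ref{bounds}(a) applies. Raising $x$ raises the whole path by
(F1), and this lowers both of the non-negative factors of $\xi$.
\end{proof}

\section{Continuity of prices under truncation of the volatility}
\label{continuity}

Let $\chi_n(x)=\min\{1,(n+1-|x|)^+\}$. The model with drift $\beta$ and
volatility $\chi_n\sigma$ satisfies Assumption~\ref{standing} with the
same constants. Define $\xi_n$ and $U_n$ for this model as in
\eqref{U}, using the same Brownian motion.

\begin{proposition}
\label{approx}
As $n\to\infty$, $U_n\to U$ pointwise on $\R\times[0,T]$.
\end{proposition}

\begin{proof}
By (F1), $\xi_n=\xi$ as soon as $n>\sup_{s\leq T}|X_s|$, so
$\xi_n\to\xi$ almost surely. The sequence $(\xi_n)$ is bounded in $L^2$
by Corollary~\ref{cor}, so the expectations converge.
\end{proof}

\section{Convexity of bond and option prices}
\label{convexity}

The inequality $\beta_{xx}\leq 2$, in the sense of distributions, means
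that
\[b(x,t):=\beta(x,t)-x^2\]
is concave in $x$. The reason for subtracting $x^2$ is the identity
\begin{equation}
\label{identity}
\beta(z)-\beta(y)+x(z-y)=b(z)-b(y)+(x+y+z)(z-y),
\end{equation}
where, as in the proof below, the time variable is suppressed. The
left-hand side combines the drift of the gap between two rates with
discounting at a third. On the right-hand side the discount rate has
become $x+y+z$, which is the same whichever of the three rates is
singled out.

\begin{theorem}[Ekstr\"om and Tysk]
\label{main}
Let Assumption~\ref{standing} hold, and suppose that $\beta_{xx}\leq 2$
on $\R\times[0,T]$ in the sense of distributions. Then $x\mapsto
U(x,t)$ is convex for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
Convexity passes to pointwise limits, so by Proposition~\ref{approx} we
may assume that $\sigma$ vanishes for large $|x|$.

Fix $x<y<z$. Let $X$, $Y$ and $Z$ solve \eqref{X} from these points at
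time 0, driven by independent Brownian motions $B^1$, $B^2$ and $B^3$
with joint augmented filtration $(\mathcal F_s)$. Put
\[P_s=E\left[\exp\left\{-\int_s^TX_r\,dr\right\}g(X_T)\,\Big|\,
\mathcal F_s\right]
=\exp\left\{\int_0^sX_r\,dr\right\}E[\xi\,|\,\mathcal F_s],\]
and define $Q$ and $R$ in the same way from $Y$ and $Z$. By
Lemma~\ref{bounds}(b), all six processes are bounded on $[0,T]$. Since
$\xi$ is a functional of $B^1$ alone, (F3) gives a continuous version
of $P$ with
\begin{equation}
\label{P}
dP_s=X_sP_s\,ds+H_s\,dB^1_s
\end{equation}
for some $H$. By (F2), $P_\rho=U(X_\rho,\rho)$ for every stopping time
$\rho\leq T$. The same holds for $(Q,Y,B^2)$ and $(R,Z,B^3)$. Thus the
convexity inequality at $x<y<z$ reads $\Delta_0\geq 0$, where
\[\Delta=(Z-Y)P-(Z-X)Q+(Y-X)R.\]

Let $\tau=T\wedge\inf\{s:X_s=Y_s\mbox{ or }Y_s=Z_s\}$. If two of the
rates agree at time $\tau$, then so do their prices, and
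$\Delta_\tau=0$. Otherwise $\tau=T$ and $X_T<Y_T<Z_T$, and then
$\Delta_\tau\geq 0$ because $g$ is convex. In either case,
\begin{equation}
\label{end}
\Delta_\tau\geq 0.
\end{equation}

Next we compute the drift $\mu$ of $\Delta$. In each of the three
products, the two factors are driven by different Brownian motions, so
the product rule has no covariation term. By \eqref{P}, the drift of
$(Z-Y)P$ is therefore $\big(\beta(Z)-\beta(Y)+X(Z-Y)\big)P$, and
similarly for the other two products. Applying \eqref{identity} to each
of them gives
\[\mu=(X+Y+Z)\Delta+\big(b(Z)-b(Y)\big)P-\big(b(Z)-b(X)\big)Q
+\big(b(Y)-b(X)\big)R.\]
Before time $\tau$ we have $X<Y<Z$. Let $c$ be the slope of the chord
of $b$ over $[X,Z]$, and let $\kappa$ be the height of $b(Y)$ above
this chord. Then
\begin{align*}
b(Z)-b(Y)&=c(Z-Y)-\kappa,\\
b(Z)-b(X)&=c(Z-X),\\
b(Y)-b(X)&=c(Y-X)+\kappa.
\end{align*}
With $\lambda=X+Y+Z+c$ we obtain
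\begin{equation}
\label{drift}
\mu=\lambda\Delta-\kappa(P-R)\leq\lambda\Delta\qquad\mbox{on }[0,\tau),
\end{equation}
since $\kappa\geq 0$ by the concavity of $b$, and $P\geq R$ by
Corollary~\ref{cor}.

Finally, $\lambda$ is bounded, because $b$ is Lipschitz in $x$ on
compact sets. Hence $\exp\{-\int_0^s\lambda_r\,dr\}\Delta_s$, stopped
at $\tau$, is bounded. Its drift is non-positive by \eqref{drift}, so
it is a supermartingale, and \eqref{end} gives
\[\Delta_0\geq E\left[\exp\left\{-\int_0^\tau\lambda_r\,dr\right\}
\Delta_\tau\right]\geq 0.\qedhere\]
\end{proof}

\begin{remark}
Consider a model of Black--Karasinski type on $(0,\infty)$,
\[dX_s=X_s(\eta_s-a_s\ln X_s)\,ds+\sigma_0X_s\,dB_s,\]
where $\eta$ and $a\geq 0$ are continuous functions of time. Its drift
is concave, but in general it violates the linear growth condition. The
proof covers this case as well. Replace $\sigma_0$ by
$\sigma_0\chi_n(\ln X_s)$. Then Lemma~\ref{bounds}(b), applied to
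$\ln X$, confines $X$ to a compact subset of $(0,\infty)$, on which the
argument above applies unchanged. Since $0\leq\xi_n\leq g(0)$, we may
let $n\to\infty$ by bounded convergence.
\end{remark}

\section{Conclusions}

For a bounded short rate, the convexity theorem of \cite{ET} follows
from Hobson's coupling and the drift formula \eqref{drift}. The general
case needs only a cut-off of the volatility and one moment bound. The
proof also separates the roles of the hypotheses: the convexity of $g$
gives $\Delta_\tau\geq 0$, its sign and monotonicity give $P\geq R$,
and $\beta_{xx}\leq 2$ gives $\kappa\geq 0$. The volatility does not
appear in \eqref{drift}, which explains why it may be degenerate and
non-smooth, and why no condition on its shape is needed.

\begin{thebibliography}{99}

\bibitem{A}
Alvarez, L.H.R. On the form and risk-sensitivity of zero coupon bonds
for a class of interest rate models. Insurance Math. Econom. 28 (2001),
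83--90.

\bibitem{BLU}
Backhoff, J., Ley, A. and Unterberger, C. On propagation of
(strong-)convexity by real martingale diffusions. arXiv:2612.05905
(2026).

\bibitem{BGW}
Bergman, Y., Grundy, B. and Wiener, Z. General properties of option
prices. J. Finance 51 (1996), 1573--1610.

\bibitem{ET}
Ekstr\"om, E. and Tysk, J. Convexity theory for the term structure
equation. Finance Stoch. 12 (2008), 117--147. Numbering refers to
arXiv:math/0702435.

\bibitem{EKJPS}
El Karoui, N., Jeanblanc-Picqu\'e, M. and Shreve, S. Robustness of the
Black and Scholes formula. Math. Finance 8 (1998), 93--126.

\bibitem{H}
Hobson, D. Volatility misspecification, option pricing and
superreplication via coupling. Ann. Appl. Probab. 8 (1998), 193--205.

\bibitem{H2}
Hobson, D. The shape of the value function under Poisson optimal
stopping. arXiv:2003.03834 (2020).

\bibitem{JP}
Jourdain, B. and Pag\`es, G. Convex ordering of solutions to
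one-dimensional SDEs. arXiv:2312.09779 (2023).

\bibitem{KS}
Karatzas, I. and Shreve, S. Brownian motion and stochastic calculus.
Second edition. Springer-Verlag, New York, 1991.

\bibitem{KM}
Karlin, S. and McGregor, J. Coincidence probabilities. Pacific J. Math.
9 (1959), 1141--1164.

\bibitem{Me}
Mele, A. Fundamental properties of bond prices in models of the
short-term rate. Rev. Financ. Stud. 16 (2003), 679--716.

\bibitem{RY}
Revuz, D. and Yor, M. Continuous martingales and Brownian motion. Third
edition. Springer-Verlag, Berlin, 1999.

\end{thebibliography}
\end{document}
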